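\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\def\Z{{\mathbb Z}} \def\R{{\mathbb R}} \def\N{{\mathbb N}} \def\Q{{\mathbb Q}} \def\X{{\mathbb X}}
\def\p{\partial} \def\HH{{\mathcal H}} \def\CC{{\mathcal C}} \def\A{{\mathcal A}}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremd}{Dichotomy Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Aubry-Mather theory for recurrence relations\\ without a twist condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Aubry-Mather theory describes the ground states of Frenkel-Kontorova crystals under the twist condition, which requires every coupling to be ferromagnetic. We remove this condition, in every lattice dimension, for two classes of finite-range models. The first consists of all uniformly stable elastic crystals, with nonlinear many-body forces of arbitrary sign, on a weak periodic substrate. The second consists of all small perturbations of models with twist, on a substrate of any strength.

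We show that a local average transforms each of these models into an exactly monotone variational problem. It follows that Birkhoff ground states exist for every rotation vector, that the hull function of an irrational rotation vector is unique, and that the minimal average energy is strictly convex. In dimension one, every global minimizer is Birkhoff or grows exponentially. An example shows that the smallness assumptions cannot be omitted.
\end{abstract}

\section{Introduction}

Consider a crystal with one particle for every $i\in\Z^d$, whose position is a real number $x_i$. The particles lie in a substrate potential $V$ of period one, and particles $i$ and $i+k$ are joined by a spring of strength $c_k=c_{-k}$. Only finitely many $c_k$ are nonzero. The equilibria of this generalized Frenkel-Kontorova model solve
\begin{equation}\label{fk}
\sum_k c_k(x_i-x_{i+k})+V'(x_i)=0\qquad\text{for all } i\in\Z^d .
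\end{equation}

For the nearest neighbor chain, Aubry and Le Daeron \cite{AL} and Mather \cite{Ma82} found ground states of every mean spacing. These have the Birkhoff property: they do not cross their own integer translates. The theory was carried over to elliptic equations by Moser \cite{Mo} and Bangert \cite{Ba87,Ba89}, and to lattices with longer and many-body interactions in \cite{Bl,KLR,CL,LV,MRghost}. For strict convexity of the minimal energy, see Mather \cite{Ma90} and Senn \cite{Se}. Mramor and Rink \cite{MR} proved that in a chain with pair interactions and a strong twist, a ground state that is not Birkhoff grows exponentially and oscillates.

These lattice results all assume a \emph{twist condition}, also called monotonicity or ferromagnetism. For (\ref{fk}) it asks that $c_k\geq0$ for all $k$, with strict inequality for nearest neighbors. It ensures that replacing two configurations by their maximum and minimum does not raise the total energy, and the theory is built on this fact.

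Mechanical stability is a much weaker requirement. For example, the second neighbors in a Lennard-Jones chain lie on the concave part of the pair potential, so that $c_2<0$. Nor is the twist condition open: one arbitrarily weak spring of the wrong sign can destroy it. It is therefore natural to ask whether ordered ground states are a feature of elastic crystals, or only of ferromagnetic ones.

We prove that on a weak substrate, stability is enough. We also prove that the theory of any model with twist survives small perturbations of arbitrary sign. In both cases a single threshold serves all rotation vectors, and the energy need only be of class $C^2$.

\subsection{Discussion: models without twist}

Two general approaches are available without a twist condition. The theory of minimizing measures \cite{Ma91,GT} needs no ordering. However, a minimizing measure may be a mixture of phases with different rotation vectors, so this theory does not produce a ground state with a prescribed one. KAM theory for chains \cite{Ll} produces quasi-periodic equilibria, but only for smooth models and Diophantine frequencies. It does not reach the laminations with gaps, and the usual proof that its solutions are ground states uses the twist condition. Competing interactions can also create new microstructures; see \cite{BCST}. We know of no earlier result that gives ordered ground states of all rotation vectors for either of the two classes treated here.

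Our method has several precedents. Matrices with small entries of the wrong sign can have positive inverses, as Lorenz \cite{Lo} and Bouchon \cite{Bo} showed. Some fourth order equations inherit a maximum principle from a factorization \cite{PT}, and positive resolvents were used for monotone Aubry-Mather problems in \cite{BLV}. We combine this circle of ideas with a version of Moreau's envelope \cite{Mor}. The linear estimates in Section \ref{s-elastic} are derived from classical elliptic theory by the compactness method of Avellaneda and Lin \cite{AvL} and the div-curl argument of Murat and Tartar \cite{Mu}.

\subsection{Observations for a linear crystal model}\label{s-linear}

Let $V=0$ in (\ref{fk}). The crystal is stable if, for some $\lambda>0$,
\begin{equation}\label{phonon}
\hat H(\xi):=\sum_kc_k(1-\cos k\cdot\xi)\geq 2\lambda\sum_{a=1}^d(1-\cos\xi_a)\qquad\text{for all }\xi\in\R^d.
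\end{equation}
This allows negative springs, even between nearest neighbors. Our theorems apply to (\ref{fk}) whenever (\ref{phonon}) holds and $\sup|V''|$ is below a constant that depends only on the springs.

Two examples indicate what can be expected. First let $d=1$, $c_{\pm1}=1$ and $c_{\pm2}=-b$ with $0<b<\frac14$. The energy is convex, so every solution is a global minimizer. One solution is $x_i=z^i$, where $z>1$ and $z+z^{-1}=b^{-1}-2$. So exponentially growing minimizers exist, as in \cite{MR}, but they no longer have to oscillate.

Next let $d\geq3$ and $\hat H(\xi)=(1+\varepsilon+\cos\xi_1)\sum_a(1-\cos\xi_a)$. The integral of $\cos\xi_1/\hat H$ over the torus tends to $-\infty$ as $\varepsilon\downarrow0$. Hence for small $\varepsilon$ and all small $\kappa>0$, the resolvent with symbol $(\hat H+\kappa)^{-1}$ has negative entries. This is the reason why we work with local averages.

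\subsection{Setting}

We write $|i|=\max_a|i_a|$, $Q_\rho(i)=\{j\in\Z^d:|j-i|\leq\rho\}$ and $Q_\rho=Q_\rho(0)$. A \emph{configuration} is a function $x:\Z^d\to\R$. Its \emph{spacings} $\nabla x$ are its differences along the nearest neighbor bonds. The space of configurations of at most polynomial growth is $\X$. The inner product and norm of $\ell^2$ are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$, and $t^\pm=\max\{\pm t,0\}$. The translations are
\[
(\tau_{k,l}x)_i=x_{i+k}+l,\qquad (k,l)\in\Z^d\times\Z .
\]
We write $x\leq y$ for the pointwise order, $x<y$ if moreover $x\neq y$, and $x\ll y$ if $x_i<y_i$ for all $i$.

\begin{definition}
A \emph{local energy} is a $C^2$ function $S$ of the variables $x_i$, $i\in Q_r$, for some $r\geq1$, that has bounded second derivatives and satisfies $S(x+1)=S(x)$. We put
\[
S_j(x)=S(\tau_{j,0}x),\qquad F_i(x)=\sum_j\p_iS_j(x),\qquad H^S_{ij}(x)=\p_jF_i(x).
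\]
An \emph{equilibrium} is a solution of the recurrence relation $F(x)=0$. A \emph{global minimizer} is a configuration with $\sum_j(S_j(x+v)-S_j(x))\geq0$ for all finitely supported $v$.
\end{definition}

\begin{definition}\label{d-classes}
A local energy $S$ is \emph{monotone} if there is a $\lambda>0$ such that all the matrices $H=H^S(x)$ satisfy
\begin{equation}\tag{M}
H_{ij}\leq0\ \text{ for } i\neq j,\qquad H_{ij}\leq-\lambda\ \text{ for nearest neighbors } i,j.
\end{equation}
It is \emph{elastic} if there is a $\lambda>0$ such that they all satisfy
\begin{equation}\tag{E}
\sum_jH_{ij}=0,\qquad \langle v,Hv\rangle\geq\lambda\|\nabla v\|^2\ \text{ for all finitely supported } v.
\end{equation}
\end{definition}

The first part of (E) holds when $S$ depends only on differences of positions. The second part is the nonlinear form of (\ref{phonon}). We measure a perturbation $R$, which is itself a local energy, by
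\[
\|R\|_\mu=\sum_ke^{\mu|k|}\sup_x|H^R_{0k}(x)| .
\]
For a substrate $R(x)=V(x_0)$ this is $\sup|V''|$.

\subsection{Birkhoff configurations}\label{s-birkhoff}

A configuration $x$ is \emph{Birkhoff} if for each $(k,l)$ either $\tau_{k,l}x\geq x$ or $\tau_{k,l}x\leq x$. We use the following standard facts, which involve no energy; see \cite[Section 3.1]{MRghost}. A Birkhoff configuration has a \emph{rotation vector} $\omega\in\R^d$, for which
\begin{equation}\label{rot}
|x_{i+k}-x_i-\omega\cdot k|\leq1\qquad\text{for all } i,k .
\end{equation}
If $\omega\cdot k+l>0$, then $\tau_{k,l}x>x$. The Birkhoff configurations with $x_0\in[0,1]$ and $\omega$ in a compact set form a compact set for pointwise convergence, and $\omega$ is continuous on it.

\subsection{Outline of the paper and statement of the results}

For an integer $h\geq0$, let $(P_hx)_i$ be the average of $x$ over $Q_h(i)$. Section \ref{s-prelim} contains the linear estimates. In Section \ref{s-reduction} we use them to prove the main result.

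\begin{theorema}
Let $d\geq1$ and let $S^0$ be monotone or elastic. There are positive constants $\mu,\delta,\kappa,m,c,C$ and an average $P=P_h$ such that the following holds for every local energy $S$, of any range, with
\begin{equation}\label{adm}
\|S-S^0\|_\mu\leq\delta .
\end{equation}
There is a map $\tilde F:\X\to\X$, with $\tilde F\circ\tau_{k,l}=\tau_{k,0}\circ\tilde F$, such that:
\begin{enumerate}
\item $\tilde F$ is variational. For each $y\in\X$ the map $\alpha\mapsto\tilde F(y+\alpha)-\tilde F(y)$ is the gradient of a function $\tilde D_y$ on $\ell^2$ with $\tilde D_y(0)=0$.
\item $\tilde F$ is strictly monotone. For $y,y'\in\X$ there is a symmetric matrix $J$ with
\begin{equation}\label{twist}
\tilde F(y')-\tilde F(y)=(\kappa-J)(y'-y),\qquad ce^{-\mu|i-j|}\leq J_{ij}\leq Ce^{-m|i-j|}.
\end{equation}
\item $P$ maps the equilibria of $S$ in $\X$ bijectively onto the zeros of $\tilde F$. Such an equilibrium $x$ is a global minimizer if and only if $\tilde D_{Px}\geq0$.
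\item For equilibria $x,x'\in\X$, the relations $x<x'$, $Px<Px'$ and $x\ll x'$ are equivalent.
\end{enumerate}
\end{theorema}

We call a local energy \emph{admissible} if it satisfies (\ref{adm}) for some monotone or elastic $S^0$. Section \ref{s-ground} develops Aubry-Mather theory for these energies. We call $x$ \emph{frequently recurrent} if for every $n$ and $\varepsilon>0$ the set
\[
\{k\in\Z^d:\ |\tau_{k,l}x-x|<\varepsilon\text{ on }Q_n\text{ for some }l\in\Z\}
\]
has positive upper density. Periodic and almost periodic modulations of affine configurations are examples.

\begin{theoremb}
Let $S$ be admissible.
\begin{enumerate}
\item Birkhoff global minimizers exist for every rotation vector $\omega\in\R^d$. For $\omega\in\Q^d$, the periodic global minimizers of rotation vector $\omega$ form a nonempty strictly ordered set.
\item For $\omega\notin\Q^d$ there is a strictly increasing, left continuous function $U$ with $U(t+1)=U(t)+1$, unique up to a shift of $t$, such that all the configurations $x^t_i=U(t+\omega\cdot i)$ are global minimizers. Every Birkhoff global minimizer $x$ of rotation vector $\omega$ satisfies $x^t\leq x\leq\lim_{s\downarrow t}x^s$ for some $t$.
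\item Every frequently recurrent global minimizer with bounded spacings is Birkhoff.
\item Let $U$ be an increasing homeomorphism of $\R$ with $U(t+1)=U(t)+1$. If all the configurations $U(t+\omega\cdot i)$ are equilibria, then they are global minimizers.
\item All Birkhoff global minimizers of rotation vector $\omega$ have the same average energy per site $\A(\omega)$. The function $\A$ is continuous and strictly convex. More precisely, for some $c>0$,
\[
\A(\omega+\eta)+\A(\omega-\eta)-2\A(\omega)\geq c\,e^{-6\mu/|\eta|}\qquad\text{for all }\omega\text{ and all }\eta\neq0 .
\]
\end{enumerate}
\end{theoremb}

In Section \ref{s-dichotomy} we treat all global minimizers of a chain, with no assumption on their growth.

\begin{theoremd}
Let $d=1$ and let $S$ be admissible. There is a $D\in\N$ such that every global minimizer $x$ satisfies one of the following.
\begin{itemize}
\item The sequence $x$ is Birkhoff.
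\item There are $k_n\in\Z$ with $|k_{n+1}-k_n|\leq D$ and $|x_{k_n+1}-x_{k_n}|\geq2^n$ for all $n\in\N$.
\end{itemize}
\end{theoremd}

For $d\geq2$ we do not classify the minimizers that fail to be frequently recurrent. For elastic $S^0$ the threshold $\delta$ comes from a compactness argument and is not explicit.

\medskip
\noindent\textbf{Appendix:} We add one very weak negative spring to the classical Frenkel-Kontorova chain and obtain an interval of rotation numbers with no Birkhoff minimizer. This shows that the exponential weight in (\ref{adm}) is needed for monotone $S^0$, and that a restriction on the substrate is needed for elastic $S^0$.

\section{Preliminaries}\label{s-prelim}

\subsection{The idea of the proofs}

Let $W=\sum_jS_j$ be the formal energy, and consider the formal envelope
\[
\tilde W(y)=\min_x\Big(W(x)+\frac\kappa2\|Px-y\|^2\Big).
\]
If the expression in brackets is convex in $x$, then the critical points and the minimizers of $W$ and $\tilde W$ correspond under $y=Px$. The Hessian of $\tilde W$ is
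\[
\kappa-\kappa^2P(H+\kappa P^2)^{-1}P .
\]
So $\tilde W$ satisfies a twist condition as soon as an averaged Green function of $H$ is positive. The signs of the entries of $H$ play no further role.

The Green function decays exponentially, so no approximation with a small absolute error can prove that it is positive everywhere. We use a continuity argument instead. We show that a positive solution that satisfies a Harnack inequality with a large constant also satisfies it with half that constant. The inequality therefore persists when the Laplacian is deformed into $H$.

\subsection{A self-improving Harnack inequality}

Fix $S^0$, and fix $\lambda$ as in Definition \ref{d-classes}. Let $\HH^0$ be the set of symmetric matrices with $|H_{ij}|\leq K$, and $H_{ij}=0$ for $|i-j|>K$, that satisfy (M) in the monotone case and (E) in the elastic case. This set is convex. We take $K$ so large that it contains all $H^{S^0}(x)$ and the Laplacian $\lambda\nabla^*\nabla$. In this section $c$ and $C$ denote positive constants that depend only on $d,K,\lambda$.

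For an integer $L\geq1$ and $\Theta>1$, define the cone
\[
\CC_\Theta=\{v\geq0:\ v_j\leq\Theta v_i\text{ whenever }|i-j|\leq L\}.
\]

\begin{proposition}\label{p-improve}
There are $P=P_h$, $L\geq1$, $\Theta>2$ and $\kappa,\delta_0>0$ such that for all $H\in\HH^0$:
\begin{enumerate}
\item $H+\kappa P^2\geq2\delta_0$ on $\ell^2$.
\item If $v\in\CC_\Theta$, $g\geq0$ and $|(H+\kappa P^2)v-Pg|\leq\delta_0v$, then $v\in\CC_{\Theta/2}$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof in the monotone case]
Take $h=0$, $L=1$, $\delta_0=1$ and $\kappa=K(2K+1)^d+2$. Part 1 is clear. In part 2, condition (M) gives $(K+\kappa+1)v_i\geq\lambda v_j$ for nearest neighbors $i,j$. So $\Theta=2((K+\kappa+1)/\lambda)^d$ will do.
\end{proof}

\subsection{Estimates for elastic energies}\label{s-elastic}

In this subsection $\HH^0$ is defined by (E). If $u$ has finite support, then
\[
\langle u,Hv\rangle=-\frac12\sum_{i,j}H_{ij}(u_i-u_j)(v_i-v_j)=\langle\nabla u,\mathsf M\nabla v\rangle .
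\]
Here we have expanded each difference along a shortest lattice path. The matrix $\mathsf M$ is symmetric, it is indexed by bonds, and its range and entries are bounded by $C$. For a finitely supported cutoff $\eta$ we also have the Caccioppoli inequality
\begin{equation}\label{cacc}
\lambda\|\nabla(\eta v)\|^2\leq\langle\eta v,H(\eta v)\rangle=\langle\eta^2v,Hv\rangle-\frac12\sum_{i,j}H_{ij}(\eta_i-\eta_j)^2v_iv_j .
\end{equation}

Let $\Omega_\rho=(-\rho,\rho)^d$. We call a measurable matrix field $a$ \emph{elliptic} if $a\xi\cdot\xi\geq c|\xi|^2$ and $|a|\leq C$. We quote two estimates of De Giorgi, Nash and Moser \cite[Theorems 8.17, 8.18 and 8.24]{GT}. Let $v$ be a weak solution of $-\dv(a\nabla v)=bv+f$ in $\Omega_\rho$, where $a$ is elliptic, $|b|\leq1$ and $f$ is bounded. For some $p\in(1,2]$ and $\gamma_0>0$, and for $\rho'<\rho$,
\begin{align}
\|v\|_{C^{\gamma_0}(\Omega_{\rho'})}&\leq C_{\rho,\rho'}\big(\|v\|_{L^p(\Omega_\rho)}+\|f\|_{L^\infty(\Omega_\rho)}\big),\label{dg}\\
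\|v\|_{L^p(\Omega_{\rho'})}&\leq C_{\rho,\rho'}\inf_{\Omega_{\rho'}}v\qquad\text{if }v\geq0\text{ and }f\geq0 .\label{wh}
\end{align}

Given scales $L_n\to\infty$ and lattice functions $u^n$, we write $[u^n](z)=u^n_{\lfloor L_nz\rfloor}$ for $z\in\R^d$.

\begin{lemma}\label{l-compact}
Let $H^n\in\HH^0$. Assume that $[v^n]$ is bounded in $L^2(\Omega_\rho)$ and that $L_n^2[H^nv^n]$ is bounded in $L^\infty(\Omega_\rho)$. Along a subsequence, $[v^n]\to v$ in $L^2_{loc}$ and $L_n^2[H^nv^n]\rightharpoonup f$. Moreover, $v\in H^1_{loc}(\Omega_\rho)$ and $-\dv(a\nabla v)=f$ for some elliptic $a$.
\end{lemma}

\begin{proof}
By (\ref{cacc}), the vector fields $q_n=L_n[\nabla v^n]$ and $\sigma_n=L_n[\mathsf M^n\nabla v^n]$ are bounded in $L^2_{loc}$. By the Riesz-Kolmogorov criterion and weak compactness, we may assume that $[v^n]\to v$ strongly, and that $q_n\rightharpoonup\nabla v$ and $\sigma_n\rightharpoonup\sigma$ weakly in $L^2_{loc}$, with $-\dv\sigma=f$.

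Let $\alpha,\beta\in C_c^\infty(\Omega_\rho)$. We regard them as lattice functions by evaluating them at $i/L_n$. Pairing $H^nv^n$ with $\alpha^2v^n$ gives
\[
\lim_n\int\alpha^2\sigma_n\cdot q_n=\int\big(\alpha^2vf-v\,\sigma\cdot\nabla\alpha^2\big)=\int\alpha^2\sigma\cdot\nabla v .
\]
Now apply (E) to $\alpha v^n+\beta$. The rescaled gradient of this function is $\alpha q_n+\zeta_n$, where $\zeta_n\to v\nabla\alpha+\nabla\beta$ in $L^2$. The commutator of $\mathsf M^n$ with $\alpha$ is $O(1/L_n)$. Young's inequality and the bound on $\mathsf M^n$ therefore give
\[
c\int\alpha^2(|q_n|^2+|\sigma_n|^2)\leq\int\alpha^2\sigma_n\cdot q_n+C\int|\zeta_n|^2+o(1).
\]
We pass to the limit, using lower semicontinuity on the left. By density, the resulting inequality holds for all compactly supported $\beta\in H^1$. Replacing $\beta$ by $\beta-\alpha v$, we obtain
\begin{equation}\label{local}
c\int\alpha^2(|\nabla v|^2+|\sigma|^2)\leq\int\alpha^2\sigma\cdot\nabla v+C\int|\nabla\beta-\alpha\nabla v|^2 .
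\end{equation}
No derivative of $\alpha$ appears here, so (\ref{local}) extends to bounded measurable $\alpha$ with compact support.

Let $\psi(s)=\operatorname{dist}(s,t\Z)$, and let $\psi'=\pm1$ be its right derivative. For $\eta\in C_c^\infty(\Omega_\rho)$, choose $\alpha=\eta\psi'(v)$ and $\beta=\eta\psi(v)$. Then $\alpha^2=\eta^2$, while $\nabla\beta-\alpha\nabla v=\psi(v)\nabla\eta$ tends to zero as $t\downarrow0$. Since $\eta$ is arbitrary,
\[
\sigma\cdot\nabla v\geq c(|\nabla v|^2+|\sigma|^2)\qquad\text{almost everywhere.}
\]
Where $\nabla v=0$ we have $\sigma=0$, and we put $a=I$. Elsewhere write $\sigma=s\nabla v+\sigma^\perp$ with $\sigma^\perp\perp\nabla v$, and put
\[
a=sI+|\nabla v|^{-2}(\sigma^\perp\otimes\nabla v-\nabla v\otimes\sigma^\perp).
\]
Then $a$ is elliptic and $a\nabla v=\sigma$.
\end{proof}

\begin{lemma}\label{l-holder}
There is a $\gamma>0$ such that for all $H\in\HH^0$, all $v$, and $|i-j|\leq\rho$,
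\[
|v_i-v_j|\leq C\Big(\frac{|i-j|}\rho\Big)^\gamma\max_{Q_{2\rho}(i)}\big(|v|+\rho^2|Hv|\big).
\]
\end{lemma}

\begin{proof}
Let $\mathcal E(i,\rho)$ be the standard deviation of $v$ over $Q_\rho(i)$ plus $\rho^2\max_{Q_\rho(i)}|Hv|$. We claim that there are $\vartheta\in(0,\frac18)$ and $\rho_0$ such that $\mathcal E(i,\vartheta\rho)\leq\frac12\mathcal E(i,\rho)$ for $\rho\geq\rho_0$.

Suppose that for a given $\vartheta$ this fails along radii $L_n\to\infty$. We may assume that $i=0$, that $v^n$ has mean zero on $Q_{L_n}$, and that $\mathcal E(0,L_n)=1$. Lemma \ref{l-compact} on $\Omega_{1/2}$, together with (\ref{dg}), gives $\limsup_n\mathcal E(0,\vartheta L_n)\leq C\vartheta^{\gamma_0}+\vartheta^2$. For small $\vartheta$ this is a contradiction.

Iterating the claim gives $\mathcal E(i,t)\leq C(t/\rho)^\gamma\mathcal E(i,\rho)$ for $1\leq t\leq\rho$. The scales below $\rho_0$ only affect the constant. The lemma follows by comparing the averages of $v$ over cubes of dyadic sizes around $i$ and $j$.
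\end{proof}

\begin{proof}[Proof of Proposition \ref{p-improve} in the elastic case]
We take $P=P_L$. We first show that for a suitable $\Theta$ and all large $L$,
\begin{equation}\label{claim}
v\in\CC_\Theta,\quad g\geq0,\quad|Hv-Pg|\leq L^{-2}v\qquad\Longrightarrow\qquad v\in\CC_{\Theta/2}.
\end{equation}
Suppose that for a given $\Theta$ this fails along a sequence $L=L_n\to\infty$. We omit the index $n$. After translating and normalizing, $v_0=1$ and $\max_{Q_L}v>\Theta/2$. On $Q_{9L}$ we have $\Theta^{-9}\leq v\leq\Theta^9$.

The cube $Q_L(i)$ is the union of $2^d$ cubes of side $L$ with a corner at $i$. One of them, say $Q'$, carries at least the fraction $2^{-d}$ of the sum of $g$ over $Q_L(i)$. Since $Q'\subset Q_L(j)$ for $j\in Q'$,
\begin{equation}\label{spread}
Pg\geq2^{-d}(Pg)_i\qquad\text{on }Q'.
\end{equation}

\textbf{Part 1: passing to the limit.} On $Q_{9L}$ the function $u=\Theta^9-v$ is nonnegative and satisfies $Hu\leq\Theta^9L^{-2}$. So (\ref{cacc}), applied to $u$, bounds the sum of $|\nabla v|^2$ over $Q_{7L}$ by $C_\Theta L^{d-2}$. Pair the inequality $Pg\leq Hv+L^{-2}v$ with a cutoff that equals one on $Q_{5L}$ and vanishes outside $Q_{6L}$. This gives $\sum_{Q_{5L}}Pg\leq C_\Theta L^{d-2}$. By (\ref{spread}), $Pg\leq C_\Theta L^{-2}$ on $Q_{4L}$.

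Lemmas \ref{l-compact} and \ref{l-holder} now apply. Along a subsequence, $[v]$ converges locally uniformly in $\Omega_4$ to a continuous function $v_\infty\geq\Theta^{-9}$, with $v_\infty(0)=1$ and
\[
-\dv(a\nabla v_\infty)=bv_\infty+G,\qquad|b|\leq1 .
\]
Here $G\geq0$ is the weak limit of $L^2[Pg]$. We may also assume that $L^2\max_{Q_{2L}}Pg$ tends to a limit $G_*$. Then $G\leq G_*$ on $\Omega_2$. By (\ref{spread}), $G\geq2^{-d}G_*$ on some unit cube $\Omega'\subset\Omega_3$.

\textbf{Part 2: a bound independent of $\Theta$.} Test the limit equation with $\eta^2/v_\infty$, where $\eta\in C_c^\infty(\Omega_4)$ equals one on $\Omega_3$. By Young's inequality, $\int_{\Omega_3}G/v_\infty\leq C$. Jensen's inequality and (\ref{wh}) then give
\[
G_*\leq C\Big(\int_{\Omega'}v_\infty^{-1}\Big)^{-1}\leq C\int_{\Omega'}v_\infty\leq C\|v_\infty\|_{L^p(\Omega_3)}\leq C .
\]
By (\ref{dg}) on $\Omega_2$, we get $v_\infty\leq C_0$ on $\Omega_{3/2}$, where $C_0\geq1$ does not depend on $\Theta$. Hence $\Theta/2\leq C_0$. This proves (\ref{claim}) for $\Theta=3C_0$.

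Fix $L$ for which (\ref{claim}) holds. Put $\kappa=(2\Theta^2L^2)^{-1}$ and let $\delta_0\leq(2L^2)^{-1}$. Since $0\leq P^2v\leq\Theta^2v$ on $\CC_\Theta$, the second assertion of the proposition follows from (\ref{claim}). After decreasing $\delta_0$, the first follows from (E) and the inequality $\|v\|\leq\|Pv\|+dL\|\nabla v\|$.
\end{proof}

\subsection{Positivity of the Green function}

We return to the general case and set $\mu=L^{-1}\log\Theta$ and $\delta=\delta_0/\Theta$. Every $v\in\CC_\Theta$ satisfies
\begin{equation}\label{chain}
v_j\leq\Theta e^{\mu|i-j|}v_i\qquad\text{for all }i,j .
\end{equation}
Let $\HH$ be the convex set of matrices $H^0+E$, where $H^0\in\HH^0$ and $E$ is symmetric with $\sum_j|E_{ij}|e^{\mu|i-j|}\leq\delta$ for all $i$. By (\ref{chain}), $|Ev|\leq\delta_0v$ for $v\in\CC_\Theta$.

\begin{proposition}\label{p-green}
There is an $m>0$ such that for all $H\in\HH$, the operator $A=H+\kappa P^2$ satisfies $A\geq\delta_0$ on $\ell^2$, and
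\[
|(A^{-1})_{ij}|\leq Ce^{-m|i-j|},\qquad(A^{-1}P)_{ij}\geq ce^{-\mu|i-j|}.
\]
\end{proposition}

\begin{proof}
We have $A\geq\delta_0$ because $\|E\|\leq\delta_0$. The upper bound is the usual Combes-Thomas estimate. Indeed, if $\varphi$ is bounded and $1$-Lipschitz and $m$ is small, then
\[
\|e^{m\varphi}Ae^{-m\varphi}-A\|\leq\sup_i\sum_j|A_{ij}|(e^{m|i-j|}-1)\leq\delta_0/2,
\]
so that $\|e^{m\varphi}A^{-1}e^{-m\varphi}\|\leq2/\delta_0$. In particular, the matrix $A^{-1}$ inverts $A$ on $\ell^\infty$ and on $\X$.

Let $g$ be bounded with $\inf g>0$. For $t\in[0,1]$ put
\[
A_t=(1-t)\lambda\nabla^*\nabla+tH+\kappa P^2,\qquad g^t=1-t+tg,\qquad v^t=A_t^{-1}Pg^t .
\]
The path $v^t$ is continuous in $\ell^\infty$, and $v^0=1/\kappa$. So the set of $t$ with $v^t\in\CC_\Theta$ is closed and nonempty. For such $t$, Proposition \ref{p-improve} gives $v^t\in\CC_{\Theta/2}$. Moreover, (\ref{chain}) gives $\inf g^t\leq A_tv^t\leq Cv^t$, so $v^t$ is bounded away from zero. Hence $v^t$ is an interior point of $\CC_\Theta$ in $\ell^\infty$. The set of these $t$ is thus also open, and $A^{-1}Pg\in\CC_\Theta$.

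Take $g=1_{\{j\}}+s$ and let $s\downarrow0$. Then $v=A^{-1}P1_{\{j\}}$ lies in $\CC_\Theta$, and $(2h+1)^{-d}=(Av)_j\leq Cv_j$. The lower bound follows from (\ref{chain}).
\end{proof}

\section{Reduction to a monotone recurrence relation}\label{s-reduction}

From now on $S$ satisfies (\ref{adm}), with the constants of Section \ref{s-prelim}. Then $H^S(x)\in\HH$ for all $x$, and the same is true of the average of $H^S$ along a segment.

\begin{proof}[Proof of Theorem A]
Put $T(x)=F(x)+\kappa P^2x$. For $x,x'\in\X$ we have $T(x')-T(x)=A(x'-x)$, with $A$ as in Proposition \ref{p-green}. Hence
\begin{equation}\label{inverse}
x'-x=A^{-1}(T(x')-T(x)),
\end{equation}
and $T:\X\to\X$ is injective.

It is also surjective. The map $T-T(0)$ is Lipschitz and strongly monotone, in the Hilbert space sense, on $\ell^2$, so it maps $\ell^2$ onto itself. Given $f\in\X$, solve $T(x^n)-T(0)=(f-T(0))1_{Q_n}$ in $\ell^2$. By (\ref{inverse}) and the decay of $A^{-1}$, the $x^n$ converge pointwise to some $x\in\X$, and $T(x)=f$.

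We can therefore define
\[
\Xi y=T^{-1}(\kappa Py),\qquad\tilde F(y)=\kappa(y-P\Xi y).
\]
By uniqueness, the nonlinear map $\Xi$ commutes with the translations. This gives the symmetry of $\tilde F$. By (\ref{inverse}),
\begin{equation}\label{xi}
\Xi y'-\Xi y=\kappa A^{-1}P(y'-y).
\end{equation}
So (\ref{twist}) holds with $J=\kappa^2PA^{-1}P$, which proves part 2.

Fix $y\in\X$ and let $x=\Xi y$. The function
\[
D_x(\xi)=\sum_j\big(S_j(x+\xi)-S_j(x)-dS_j(x)\xi\big)
\]
is defined on $\ell^2$ and has the Lipschitz gradient $F(x+\xi)-F(x)$. For $\alpha\in\ell^2$ put
\[
\tilde D_y(\alpha)=\min_{\xi\in\ell^2}\Big(D_x(\xi)+\frac\kappa2\|P\xi-\alpha\|^2\Big).
\]
The expression in brackets is strongly convex in $\xi$. Its critical point is $\xi=\Xi(y+\alpha)-x$, which is a Lipschitz function of $\alpha$ by (\ref{xi}). Therefore $\tilde D_y(0)=0$, and the gradient of $\tilde D_y$ is $\kappa(\alpha-P\xi)=\tilde F(y+\alpha)-\tilde F(y)$. This proves part 1.

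If $F(x)=0$, then $x=\Xi Px$ and $\tilde F(Px)=0$. Conversely, if $\tilde F(y)=0$, then $x=\Xi y$ satisfies $Px=y$ and $F(x)=0$. By density, an equilibrium $x$ is a global minimizer exactly when $D_x\geq0$ on $\ell^2$. This implies $\tilde D_{Px}\geq0$, and the converse holds because $D_x(\xi)\geq\tilde D_{Px}(P\xi)$. This proves part 3.

Finally, for equilibria, $x<x'$ implies $Px<Px'$. That in turn implies $x\ll x'$, by (\ref{xi}) and Proposition \ref{p-green}.
\end{proof}

By part 4, an equilibrium $x\in\X$ is Birkhoff if and only if $Px$ is. The next lemma replaces Aubry's crossing lemma. Like the general principle of \cite[Section 2.2]{MR}, it bounds a crossing energy by a boundary energy.

\begin{lemma}[Crossing inequality]\label{l-cross}
Let $x,x'\in\X$ be global minimizers and let $w=P(x'-x)$. For every finite $B\subset\Z^d$,
\begin{equation}\label{cross}
\sum_{i\in B}\sum_{j\in\Z^d}e^{-\mu|i-j|}w_i^+w_j^-\leq C\sum_{i\in B}\sum_{j\notin B}e^{-m|i-j|}w_i^+w_j^+ .
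\end{equation}
The same holds with $w^+$ and $w^-$ interchanged.
\end{lemma}

\begin{proof}
Let $y=Px$, $y'=Px'$ and $\alpha=w^+1_B$. By Theorem A,
\[
0\leq\tilde D_y(\alpha)+\tilde D_{y'}(-\alpha)=\int_0^1\big\langle\tilde F(y+t\alpha)-\tilde F(y'-\alpha+t\alpha),\alpha\big\rangle\,dt .
\]
The two arguments of $\tilde F$ differ by $w-\alpha=w^+1_{\Z^d\setminus B}-w^-$, which vanishes on the support of $\alpha$. By (\ref{twist}), the integrand equals $\langle J(w-\alpha),\alpha\rangle$, where $J$ depends on $t$. The bounds on $J$ give (\ref{cross}).
\end{proof}

\begin{corollary}\label{c-density}
If moreover $w$ is bounded, then for all $k\in\Z^d$ and $\varepsilon>0$ the set $\{i:w_i^+w_{i+k}^-\geq\varepsilon\}$ has density zero.
\end{corollary}

\begin{proof}
For $B=Q_n$, the right hand side of (\ref{cross}) is $O(n^{d-1})$.
\end{proof}

\section{Ground states of every rotation vector}\label{s-ground}

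\subsection{Periodic minimizers}

Let $N\geq1$ be an integer, let $N\omega\in\Z^d$, and put
\[
\X_{N,\omega}=\{x:\ x_{i+Nk}=x_i+N\omega\cdot k\text{ for all }i,k\}.
\]
A configuration is \emph{periodic} if it lies in one of these spaces. They are preserved by $P$ and $\Xi$. Let $T_N=\{0,\dots,N-1\}^d$, and let $\langle\cdot,\cdot\rangle_N$ and $\|\cdot\|_N$ refer to $\ell^2(T_N)$. On $\X_{N,\omega}$ define
\[
W_N(x)=\sum_{j\in T_N}S_j(x),\qquad\tilde W_N(y)=\min_{x\in\X_{N,\omega}}\Big(W_N(x)+\frac\kappa2\|Px-y\|_N^2\Big).
\]
The inequality $A\geq\delta_0$ passes to periodic functions, by truncating them to large cubes. Hence the minimum is attained at $x=\Xi y$, the gradient of $\tilde W_N$ is $\tilde F$, and
\begin{equation}\label{envelope}
\tilde W_N(y)\geq W_N(\Xi y),\qquad W_N(x)\geq\tilde W_N(Px)+\frac{\delta_0}2\|x-\Xi Px\|_N^2 .
\end{equation}
So $W_N$ and $\tilde W_N$ have the same infimum, and $P$ and $\Xi$ identify their minimizers. Both functions are invariant under the translations.

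If $\alpha,\beta\geq0$ lie in $\X_{N,0}$ and have disjoint supports, then (\ref{twist}) gives the minimum-maximum principle
\begin{equation}\label{minmax}
\begin{aligned}
&\tilde W_N(y+\alpha-\beta)+\tilde W_N(y)-\tilde W_N(y+\alpha)-\tilde W_N(y-\beta)\\
&\qquad=\int_0^1\langle J\beta,\alpha\rangle_N\,dt\ \geq\ c\sum_{i\in T_N}\sum_ke^{-\mu|k|}\alpha_{i+k}\beta_i .
\end{aligned}
\end{equation}
For $w\in\X_{N,0}$ define
\[
\Gamma(w)=\sum_{i\in T_N}\sum_ke^{-\mu|k|}\big((w_{i+k}-w_i-3)^+\big)^2 .
\]

\begin{proposition}\label{p-periodic}
The function $W_N$ attains its minimum on $\X_{N,\omega}$. Its minimizers are Birkhoff global minimizers, and they do not depend on the choice of $N$. If $y$ minimizes $\tilde W_N$, then
\begin{equation}\label{rigid}
W_N(x)-\min W_N\geq c\,\Gamma(Px-y)+c\,\|x-\Xi Px\|_N^2\qquad\text{for all }x\in\X_{N,\omega},
\end{equation}
where $c>0$ is independent of $N$ and $\omega$.
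\end{proposition}

\begin{proof}
Let $y\in\X_{N,\omega}$ and $w\in\X_{N,0}$ be arbitrary. For $n\in\Z$ put $\alpha^n=\min\{1,(w-n)^+\}$ and $\beta^n=(n-w)^+$. Then
\[
\min\{w,n\}=n-\beta^n,\qquad\min\{w,n+1\}=n+\alpha^n-\beta^n .
\]
Apply (\ref{minmax}) to $\alpha^n,\beta^n$ and sum over $n$. Since $\tilde W_N$ is invariant under adding integers, the first and last terms on the left telescope. Counting the integers in $[w_i,w_j-1]$ shows that $\sum_n\alpha_j^n\beta_i^n\geq\frac12((w_j-w_i-3)^+)^2$. Therefore
\begin{equation}\label{slice}
\tilde W_N(y+w)-\tilde W_N(y)\geq\sum_n\big(\tilde W_N(y+\alpha^n)-\tilde W_N(y)\big)+c\,\Gamma(w).
\end{equation}

Fix $N$ and $y$. The sum in (\ref{slice}) has at most $\max w-\min w+2$ nonzero terms, and they are bounded uniformly in $w$. On the other hand, $\Gamma(w)$ grows quadratically in $\max w-\min w$. So $\tilde W_N$ is coercive modulo the integers and attains its minimum. If $y$ is a minimizer, then the sum in (\ref{slice}) is nonnegative, and (\ref{rigid}) follows from (\ref{envelope}).

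The rest is the classical argument. If $y,y'$ minimize $\tilde W_N$, then (\ref{minmax}) with $\alpha=(y'-y)^+$ and $\beta=(y'-y)^-$ forces $\alpha=0$ or $\beta=0$. By Theorem A, the minimizers of $W_N$ are totally ordered as well. They form a translation invariant set, so they are Birkhoff.

Now let $x$ minimize $W_{nN}$ on $\X_{nN,\omega}$, and let $\tau=\tau_{Nk,-N\omega\cdot k}$. Then $\tau x$ is comparable to $x$ and $\tau^nx=x$, so $\tau x=x$. Hence $W_{nN}$ and $W_N$ have the same minimizers. A finitely supported variation can be repeated with period $nN$ for large $n$, so these minimizers are global minimizers.
\end{proof}

\subsection{Existence, uniqueness and ordering}

\begin{proof}[Proof of Theorem B, parts 1--4]
\textbf{Part 1.} Pointwise limits of global minimizers are global minimizers. So existence for all $\omega$ follows from Proposition \ref{p-periodic} and the compactness recalled in Section \ref{s-birkhoff}. If $x,x'$ are periodic global minimizers with the same rotation vector, then $P(x'-x)$ is a periodic function. By Corollary \ref{c-density} it does not change sign. Theorem A shows that $x$ and $x'$ are equal or strictly ordered.

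\textbf{Part 2.} Let $x$ be a Birkhoff global minimizer of rotation vector $\omega\notin\Q^d$. The numbers $\omega\cdot k+l$ are dense in $\R$. If $\omega\cdot k+l<\omega\cdot k'+l'$, then $\tau_{k,l}x\ll\tau_{k',l'}x$. Hence
\[
U(t)=\sup\{x_k+l:\ \omega\cdot k+l<t\}
\]
is strictly increasing and left continuous, and $U(t+1)=U(t)+1$. Each $x^t$ is an increasing limit of translates of $x$, so it is a global minimizer. Also $x^0\leq x\leq\lim_{s\downarrow0}x^s$. It remains to prove uniqueness.

Let $U_1,U_2$ be two functions as in the theorem. Shifting the argument of $U_2$ by $s$ adds $s$ to its integral over $[0,1]$. So we may assume that $U_2-U_1$ has mean zero. Let $\phi(t)$ be the average of $(U_2-U_1)(t+\omega\cdot k)$ over $k\in Q_h$. It is periodic, left continuous and of mean zero. The averaged difference of the two minimizers with parameter $t$ is $\phi(t+\omega\cdot i)$.

Suppose that $\phi\not\equiv0$. Then for some $\varepsilon>0$ we have $\phi\geq\varepsilon$ on one interval and $\phi\leq-\varepsilon$ on another. By density, there are $k\in\Z^d$ and an open interval $I$ such that $\phi\geq\varepsilon$ on $I$ and $\phi\leq-\varepsilon$ on $I+\omega\cdot k$. By Weyl's theorem, the $i$ with $\omega\cdot i\in I+\Z$ have positive density. This contradicts Corollary \ref{c-density}. So $\phi\equiv0$, and $U_1=U_2$ because $P$ is injective on equilibria.

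\textbf{Part 3.} Let $x$ be frequently recurrent with bounded spacings, and let $\tau$ be a translation. Then $w=P(\tau x-x)$ is bounded. If $w_i>0>w_j$, then $w_{i+k}>w_i/2$ and $w_{j+k}<w_j/2$ for a set of $k$ of positive upper density. This contradicts Corollary \ref{c-density}. So $Px$ is Birkhoff, and so is $x$.

\textbf{Part 4.} Let $x^t_i=U(t+\omega\cdot i)$. The zeros $y^t=Px^t$ of $\tilde F$ are continuous and strictly increasing in $t$. Fix a finite set $B$ and an integer $n\geq1$. Let $y$ minimize $\tilde D_{y^0}(y-y^0)$ among the configurations with $y^{-n}\leq y\leq y^n$ and $y=y^0$ outside $B$. Let $t\geq0$ be minimal with $y\leq y^t$. If $t>0$, then $y_i=y_i^t$ for some $i\in B$, and (\ref{twist}) gives
\[
\tilde F_i(y)=(J(y^t-y))_i>0 .
\]
Lowering $y_i$ would then decrease the energy. So $y\leq y^0$, and similarly $y\geq y^0$. As $B$ and $n$ are arbitrary, $\tilde D_{y^0}\geq0$, and $x^0$ is a global minimizer. The same argument applies to each $x^t$.
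\end{proof}

\subsection{Strict convexity of the minimal average energy}

\begin{proof}[Proof of Theorem B, part 5]
For $\omega\in\Q^d$ put $\A(\omega)=N^{-d}\min W_N$. Consider two Birkhoff global minimizers whose rotation vectors lie in a fixed bounded set and differ by at most $1/n$. By (\ref{rot}), after adding an integer to one of them, their difference on $Q_{n+r}$ is bounded independently of $n$. Replacing either one by the other on $Q_{n-r}$ shows that their energies $\sum_{j\in Q_n}S_j$ differ by $O(n^{d-1})$.

Apply this to the translates of a periodic minimizer $x$ and average over them. This gives
\begin{equation}\label{mean}
\sum_{j\in Q_n}S_j(x)=(2n+1)^d\A(\omega)+O(n^{d-1}).
\end{equation}
The same comparison now shows that $\A$ is locally Lipschitz on $\Q^d$. It therefore extends continuously to $\R^d$, and (\ref{mean}) holds for all Birkhoff global minimizers.

Let $\omega,\eta\in\Q^d$, and let $k\in\Z^d$ satisfy $\eta\cdot k>6$. Let $x'$ and $x''$ be periodic minimizers with rotation vectors $\omega+\eta$ and $\omega-\eta$. For a large integer $M$, define a layered configuration by
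\[
x_i=\begin{cases}x_i'-2Mn&\text{if }2Mn\leq\eta\cdot i<2Mn+M,\\ x_i''+2Mn&\text{if }2Mn-M\leq\eta\cdot i<2Mn,\end{cases}\qquad n\in\Z .
\]
It lies in $\X_{N,\omega}$ if $N\omega\in\Z^d$ and $N\eta\in2M\Z^d$. The difference between $x_i$ and $\omega\cdot i+\operatorname{dist}(\eta\cdot i,2M\Z)$ is bounded independently of $M$. Hence
\[
N^{-d}W_N(x)=\tfrac12\big(\A(\omega+\eta)+\A(\omega-\eta)\big)+O(1/M).
\]

Let $y$ minimize $\tilde W_N$ on $\X_{N,\omega}$, and let $w=Px-y$. If $Q_h(i)$ and $Q_h(i+k)$ lie in the same layer of the first kind, then (\ref{rot}) gives $w_{i+k}-w_i\geq\eta\cdot k-2>4$. This holds for a fraction $\frac12-O(1/M)$ of the sites. Letting $M\to\infty$ in (\ref{rigid}), we obtain
\[
\A(\omega+\eta)+\A(\omega-\eta)-2\A(\omega)\geq c\,e^{-\mu|k|}.
\]
By continuity this holds for all real $\omega,\eta$ with $\eta\cdot k>6$. For a given $\eta\neq0$ there is such a $k$ with $|k|\leq6/|\eta|+1$.
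\end{proof}

\section{A dichotomy theorem}\label{s-dichotomy}

In this section $d=1$, and constants may depend on $S$. We write $s_i=x_{i+1}-x_i$ and $\Sigma(I)=\sum_{i\in I}s_i^2$. For an interval $I=[a,b-1]$ of integers, $\p I$ is the set of integers within distance $2r$ of $a$ or $b$. Periodicity and the bound on the second derivatives give
\begin{equation}\label{growth}
|S_j(x)|\leq C\big(1+\Sigma([j-r,j+r-1])\big).
\end{equation}

\begin{lemma}\label{l-coercive}
For every sequence $x$ and every finite interval $I$,
\[
\sum_{j\in I}S_j(x)\geq c\,\Sigma(I)-C|I|-C\,\Sigma(\p I).
\]
\end{lemma}

\begin{proof}
First let $\hat x\in\X_{N,0}$. By Proposition \ref{p-periodic}, the minimizers in $\X_{N,0}$ are constant. Formula (\ref{xi}), applied to $P\hat x$ and its shift, gives
\[
\|\nabla\hat x\|_N\leq2\|\hat x-\Xi P\hat x\|_N+C\|\nabla P\hat x\|_N .
\]
So (\ref{rigid}), with the terms $k=\pm1$ of $\Gamma$, yields $W_N(\hat x)\geq c\|\nabla\hat x\|_N^2-CN$.

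Now let $I=[a,b-1]$, $n=|I|$ and $M=x_b-x_a$, so that $M^2\leq n\Sigma(I)$. For an integer $\nu\geq1$ put $N=(\nu+1)n$. Let $\hat x\in\X_{N,0}$ be equal to $x$ on $[a,b]$ and affine on $[b,a+N]$. By (\ref{growth}),
\[
c\,\Sigma(I)-CN\leq W_N(\hat x)\leq\sum_{j\in I}S_j(x)+C\Big(N+\frac{M^2}{\nu n}+\Sigma(\p I)\Big).
\]
It remains to fix $\nu$ large.
\end{proof}

\begin{proposition}\label{p-wild}
There is a $D\in\N$ such that every global minimizer with unbounded spacings satisfies the second alternative of the Dichotomy Theorem.
\end{proposition}

\begin{proof}
Let $x$ be a global minimizer and let $D\in\N$. We claim that
\begin{equation}\label{hole}
\Sigma(I)\leq C_{x,D}+C_1\Sigma(\p I)\qquad\text{whenever }|I|\leq2D,
\end{equation}
where $C_1$ depends neither on $x$ nor on $D$.

To prove this, we remove the stretch of $x$ on $I=[a,b-1]$ and spread it over a fixed interval $[0,n_0]$, with $n_0\geq r$. Assume that $a>n_0+2r$, and let $M=\lfloor x_b-x_a\rfloor$. Define
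\[
x_i'=\begin{cases}x_i+Mi/n_0&\text{for }0\leq i\leq n_0,\\ x_i+M&\text{for }n_0\leq i\leq a,\\ x_a+M&\text{for }a\leq i<b,\\ x_i&\text{otherwise.}\end{cases}
\]
The spacings of $x'$ on $I$ lie in $[0,1)$. Since $M$ is an integer, $S_j(x')=S_j(x)$ unless $j\in[-r,n_0+r]$ or $j\in[a-r,b+r]$. Minimality of $x$ and (\ref{growth}) therefore give
\[
\sum_{j\in I}S_j(x)\leq C_{x,n_0}+C\Big(\frac{M^2}{n_0}+|I|+\Sigma(\p I)\Big).
\]
We have $M^2\leq2+4D\,\Sigma(I)$. If $n_0$ is a large multiple of $D$, then Lemma \ref{l-coercive} gives (\ref{hole}). Intervals far to the left are treated symmetrically. The finitely many remaining intervals only affect $C_{x,D}$.

Fix $i$, and put $\Sigma_t=\Sigma([i-t,i+t])$ and $R=4r+1$. Apply (\ref{hole}) with $a=i-t-2r-1$ and $b=i+t+2r+1$. For $0\leq t\leq D-R$ this gives $\Sigma_t\leq C_{x,D}+C_1(\Sigma_{t+R}-\Sigma_t)$, and hence
\[
\Sigma_t\leq C_{x,D}+\theta\,\Sigma_{t+R},\qquad\theta=\frac{C_1}{C_1+1}<1 .
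\]
Choose $D=\nu R$, with $\nu$ so large that $\theta^\nu(2D+1)\leq\frac18$. This choice does not depend on $x$. By iteration there is a constant $C_x\geq1$ such that
\[
s_i^2\leq C_x+\frac18\max_{|j-i|\leq D}s_j^2\qquad\text{for all }i .
\]
So whenever $s_i^2\geq2C_x$, there is a $j$ with $|j-i|\leq D$ and $|s_j|\geq2|s_i|$. If the spacings are unbounded, this produces the sequence $k_n$ by induction.
\end{proof}

\begin{proposition}\label{p-tame}
A global minimizer with bounded spacings is Birkhoff.
\end{proposition}

\begin{proof}
Let $x$ be such a minimizer. If it is not Birkhoff, then the bounded sequence $w=P(\tau_{p,q}x-x)$ takes both signs for some $p\geq1$ and $q\in\Z$. Put
\[
N^\pm(n)=\sum_je^{-m|j-n|}w_j^\pm .
\]
For $B=[a,b]$, the right hand side of (\ref{cross}) is at most $C(N^+(a)^2+N^+(b)^2)$. The same bound with $N^-$ holds when the signs are interchanged. This has two consequences.

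First, $\sum_{i,j}e^{-\mu|i-j|}w_i^+w_j^-$ is finite. So $w_{n+i}^+w_{n+j}^-\to0$ for fixed $i,j$, and by dominated convergence
\begin{equation}\label{product}
N^+(n)N^-(n)\to0\qquad\text{as }|n|\to\infty .
\end{equation}
Second, because $w$ takes both signs, there are $\varepsilon>0$ and $n_0$ such that
\begin{equation}\label{ends}
N^\pm(a)+N^\pm(b)\geq\varepsilon\qquad\text{for }a\leq-n_0\text{ and }b\geq n_0 .
\end{equation}

By (\ref{product}), one of $N^+$ and $N^-$ has lower limit zero at $-\infty$. Suppose that it is $N^+$. Then (\ref{ends}) gives $N^+(b)\geq\varepsilon$ for all $b\geq n_0$, so $N^-(b)\to0$ as $b\to\infty$. Using (\ref{ends}) again, $N^-(a)\geq\varepsilon$ for all $a\leq-n_0$, so $N^+(a)\to0$ as $a\to-\infty$. The sum of $N^+-N^-$ over an interval is a fixed positive multiple of the sum of $w$ over that interval, up to a bounded error. Hence
\begin{equation}\label{sums}
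\sum_{i=0}^nw_i\to+\infty\qquad\text{and}\qquad\sum_{i=-n}^0w_i\to-\infty\qquad\text{as }n\to\infty .
\end{equation}

As in the twist map case \cite{Ba88}, we now compare $x$ with a periodic minimizer $z$ that satisfies $\tau_{p,q}z=z$. The sequence $g=P(x-z)$ has bounded spacings, and $g_{i+p}-g_i=w_i$. By (\ref{sums}), $g_i\to+\infty$ as $i\to\pm\infty$. After adding a large integer to $z$, we have $g_0<0$. Then $g$ takes both signs and $g^-$ has finite support. This contradicts Lemma \ref{l-cross}, with the signs interchanged and $B$ containing that support.

If instead $N^-$ has lower limit zero at $-\infty$, then $g_i\to-\infty$ at both ends, and we reach a contradiction in the same way.
\end{proof}

Propositions \ref{p-wild} and \ref{p-tame} together prove the Dichotomy Theorem.

\appendix
\section{Appendix: Loss of Birkhoff minimizers}

In a pinned chain, the repulsion between two kinks decays exponentially with their distance. A negative spring of long range can overcome it and bind them together. We use this to show that our hypotheses cannot be omitted.

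\begin{theorem}\label{t-example}
Let $V\in C^2(\R)$ have period one, with $V(0)=0$, $V''(0)>0$ and $V>0$ outside $\Z$. Let $S^0(x)=\frac12(x_1-x_0)^2+V(x_0)$. There is a $b>0$ such that for all large $n$, the local energy
\[
S^n(x)=S^0(x)-e^{-bn}(x_{2n}-x_0)^2
\]
has no Birkhoff global minimizer with rotation number in $(0,\frac1{2n})$.
\end{theorem}

Note that $\|S^n-S^0\|_\mu=4e^{-bn}(1+e^{2\mu n})$ tends to zero when $\mu<b/2$. So for the monotone energy $S^0$, the weight in (\ref{adm}) cannot be replaced by a subexponential one. Also, $S^n-V(x_0)$ is elastic for large $n$. So Theorem B fails for some elastic energies if the substrate is unrestricted.

\begin{proof}
Let $\A_0$ be the minimal average energy of $S^0$. It is convex and nonnegative, and $\A_0(0)=0$. Hence the limit $E_0=\lim_NN\A_0(1/N)$ exists, and $\A_0(\omega)\geq E_0\omega$ for $\omega>0$.

The periodic minimizers of $S^0$ with rotation number $1/N$ are increasing. Translate them so that $x_0\leq\frac12<x_1$. A subsequence converges to a nondecreasing equilibrium $u$ with values in $[-\frac12,\frac32]$, with $u_0\leq\frac12\leq u_1$ and $\sum_jS_j^0(u)\leq E_0$. Its limits at $-\infty$ and $+\infty$ are zeros of $V$, so they are $0$ and $1$. These are hyperbolic fixed points of the recurrence relation, because $V''(0)>0$. Thus $|u_{-i}|+|1-u_i|\leq Ce^{-bi}$ for $i\geq0$ and some $b>0$. Extending the central $n$ terms of $u$ to an element of $\X_{n,1/n}$ gives
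\[
n\A_0(1/n)\leq E_0+C_2\varepsilon,\qquad\text{where }\varepsilon=e^{-bn}
\]
and $C_2$ does not depend on $n$.

Let $x$ be a Birkhoff sequence with rotation number $0<\omega<\frac1{2n}$. Then $0\leq x_{i+2n}-x_i\leq1$, so the mean of $(x_{i+2n}-x_i)^2$ is at most $2n\omega$. By comparison with a Birkhoff minimizer of $S^0$, the $S^0$-energy of $x$ on $[0,N]$ is at least $N\A_0(\omega)-O(1)$. Therefore
\[
\sum_{j=0}^NS_j^n(x)\geq N\omega(E_0-2n\varepsilon)-O(1)\qquad\text{as }N\to\infty .
\]

Now modify $x$ on $[0,N]$. On $[0,n\omega N]$ use a periodic minimizer of $S^0$ with rotation number $1/n$, and on the rest use an integer constant. The pieces can be chosen to match up to bounded errors. On the first piece $x_{i+2n}-x_i=2$, and the second piece has zero energy. So the energy of the modified sequence is
\[
n\omega N\big(\A_0(1/n)-4\varepsilon\big)+O(1)\leq N\omega(E_0+C_2\varepsilon-4n\varepsilon)+O(1).
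\]
If $2n>C_2$ and $N$ is large, this is smaller than the energy of $x$. So $x$ is not a global minimizer.
\end{proof}

\end{document}
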